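\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newdefinition{definition}{Definition}
\newdefinition{example}{Example}
\newproof{proof}{Proof}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\En}{\mathcal{E}_n}
\newcommand{\Press}{\mathcal{P}}

\begin{document}
\begin{frontmatter}

\title{On Prefix Normal Forms and Measures of Maximal Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bounded density shift is the set of all bi-infinite words over $\{0,\ldots,M\}$ in which the letter sum of each factor is at most a prescribed function of its length. These shifts correspond one-to-one to infinite prefix normal words. Garc\'ia-Ramos, Pavlov and Reyes proved that such a shift has a unique measure of maximal entropy under a hypothesis on letter frequencies, and asked whether uniqueness always holds.

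We prove that it does, over every alphabet, and that the measure has the Kolmogorov property. We also show that their hypothesis can fail, already for binary words. The uniqueness theorem extends to equilibrium states of convex repulsive potentials of infinite range, and to the shift of all words confined between two normal forms of different slopes. The proof folds two words into two new ones which stay between the same normal forms, and shows that this does not decrease entropy.
\end{abstract}

\begin{keyword}
prefix normal words, prefix normal forms, bounded density shifts, abelian closures, measures of maximal entropy, equilibrium states.
\end{keyword}

\end{frontmatter}

\section{Introduction}

Fix a function $b$, and consider the bi-infinite words over $\{0,\ldots,M\}$ in which every factor of length $m$ has letter sum at most $b(m)$. They form a \emph{bounded density shift}. For example, the binary words with at most two $1$s in any five consecutive positions form such a shift, and so do those with at most $m/4+\sqrt m$ ones in any $m$ consecutive positions, for every $m$. The first is of finite type, while the second imposes constraints at all scales. The class was introduced by Stanley~\cite{Sta}.

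A shift is \emph{intrinsically ergodic} if it carries exactly one invariant measure of maximal entropy. Bounded density shifts are hereditary, meaning that letters may always be lowered, but hereditary shifts need not be intrinsically ergodic~\cite{KLW}. Let $\alpha^+$ be the largest mean letter value of an invariant measure on a bounded density shift. Using the method of Climenhaga and Thompson~\cite{CT}, Garc\'ia-Ramos, Pavlov and Reyes~\cite{GPR} proved intrinsic ergodicity under the hypothesis that every ergodic measure of maximal entropy has mean letter value strictly below $\alpha^+$. For binary shifts this holds, for instance, when $\alpha^+>1/2$. They left open whether the hypothesis always holds, and whether \emph{every bounded density shift is intrinsically ergodic}. To our knowledge, theirs is the strongest result so far.

\medskip

We answer both questions. Every bounded density shift is intrinsically ergodic (Theorem~\ref{thm:main}). The hypothesis of~\cite{GPR}, however, fails for some binary shifts (Proposition~\ref{prop:critical}), so the theorem cannot be obtained by verifying it.

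We describe our shifts using a notion of Burcsi, Fici, Lipt\'ak, Ruskey and Sawada~\cite{BFLRS}. They draw a binary word as a lattice path, and show that the Parikh vectors of its factors fill the region between two extremal paths, the \emph{prefix normal forms}. These paths record the largest and the smallest number of $1$s in a factor of each length. Thus, if two words lie between given normal forms, so does any word whose factor sums lie between theirs. We construct a family of such intermediate words, which we call \emph{folds}. We also use the subadditivity of the normal forms to repair the seam between two different folds.

The other ingredients have precedents too. Folding is related to the cluster swapping of Sheffield~\cite{She}. Operations of this kind, combined with monotone couplings, appear in the discrete Pr\'ekopa--Leindler inequalities of~\cite{KL,GRST,HKS,Slo}. Lemma~\ref{lem:step} is an inequality of that family, and we include a proof. The final contradiction is a form of Landau's argument that an interface of bounded cost cannot be suppressed in one dimension. Deducing the Kolmogorov property from a uniqueness statement goes back to Ledrappier~\cite{Led}.

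\medskip

Section~\ref{sec:basics} gives the definitions and states the main theorem. Section~\ref{sec:fold} introduces folds, and Section~\ref{sec:unique} proves the theorem. Section~\ref{sec:cons} contains consequences and examples, and Section~\ref{sec:open} lists some remaining questions.

\section{Basics}\label{sec:basics}

Let $\Sigma=\{0,\ldots,M\}$ with $M\ge1$, and let $\sigma$ be the left shift on $\Sigma^\Z$. For $x\in\Sigma^\Z$ and $s\le t$ we write
\[
x(s,t]=x_{s+1}+\cdots+x_t .
\]
The \emph{prefix function} of $x$ is $P_x(t)=x(0,t]$ for $t\ge0$ and $P_x(t)=-x(t,0]$ for $t<0$. The \emph{density} of a $\sigma$-invariant probability measure $\mu$ is $\int x_1\,d\mu$.

\subsection{Normal forms and corridor shifts}

\begin{definition}[Corridor shifts]
A \emph{corridor shift} is a non-empty set of the form
\[
X=\{x\in\Sigma^\Z \mid a(m)\le x(s,s+m]\le b(m)\text{ for all } s\in\Z,\ m\ge1\},
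\]
where $a,b$ are arbitrary functions. If $a=0$, it is a \emph{bounded density shift}. For $m\ge0$ we put
\[
F(m)=\max_{x\in X}x(0,m],\qquad f(m)=\min_{x\in X}x(0,m].
\]
\end{definition}

\begin{lemma}\label{lem:nf}
Let $X$ be a corridor shift.
\begin{enumerate}
\item A word $x$ is in $X$ if and only if $f(t-s)\le x(s,t]\le F(t-s)$ for all $s\le t$.
\item Both functions are non-decreasing, $F(m+m')\le F(m)+F(m')$, and
\[
f(m)+f(m')\le f(m+m')\le f(m)+F(m').
\]
\item The limits $\alpha^+=\lim F(m)/m$ and $\alpha^-=\lim f(m)/m$ exist, and $f(m)\le\alpha^-m$ for all $m$. The densities of the invariant measures on $X$ form the interval $[\alpha^-,\alpha^+]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim holds because $a\le f$ and $F\le b$. For the second, cut a factor of length $m+m'$ in two; for the last inequality, start from a word attaining $f(m)$. The limits and the bound on $f$ come from Fekete's lemma. Every density lies in $[f(m)/m,F(m)/m]$ for all $m$. Limits of empirical measures along extremal factors have densities $\alpha^-$ and $\alpha^+$, and convex combinations give the values in between. \qed
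\end{proof}

The words with prefix functions $F$ and $f$ are the two \emph{normal forms} of $X$. By subadditivity, the first is \emph{prefix normal}: no factor has a larger sum than the equally long prefix. Conversely, an infinite prefix normal word, padded with zeros on the left, belongs to the bounded density shift defined by its prefix function, and so it is the upper normal form of that shift. Hence bounded density shifts correspond bijectively to infinite prefix normal words. The function $F$ is the canonical function of~\cite{Sta}; for infinite prefix normal words see~\cite{CLR}.

\begin{example}
The shift of binary words with at most two $1$s in any five consecutive positions has the normal forms $(11000)^\omega$ and $0^\omega$. Here $\alpha^+=2/5$ and $\alpha^-=0$.
\end{example}

\subsection{Entropy and equilibrium states}

We write $H$ for Shannon entropy and $h$ for the entropy of a stationary process, an invariant measure or a shift. We use the ergodic theorem, the ergodic decomposition, the Shannon--McMillan--Breiman theorem, the variational principle, and the upper semicontinuity of $h$ on shifts over finite alphabets; see~\cite{Wal,Gla}.

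\begin{definition}[Convex energies]
A \emph{convex energy} on a corridor shift $X$ is a function
\[
\varphi(x)=\sum_{m\ge1}V_m\bigl(x(0,m]\bigr)-\beta x_1 ,
\]
where $\beta\in\mathbb R$, each $V_m$ is convex and non-decreasing on $\{0,\ldots,F(m)\}$ with $V_m(0)=0$, and $\|V\|=\sum_m V_m(F(m))<\infty$. An \emph{equilibrium state} is an invariant probability measure on $X$ that maximizes $h(\mu)-\int\varphi\,d\mu$. The maximum is denoted by $\Press$.
\end{definition}

For $\varphi=0$, these are the measures of maximal entropy. Since $\varphi$ is continuous, equilibrium states exist, and almost all of their ergodic components are equilibrium states. For $w\in X$, let
\[
\En(w)=\sum_{0\le s<t\le n}V_{t-s}\bigl(w(s,t]\bigr)-\beta\,w(0,n].
\]
This depends only on $w_1\cdots w_n$. It differs from $\sum_{i=0}^{n-1}\varphi(\sigma^iw)$ by at most $\sum_m\min(m,n)V_m(F(m))=o(n)$. By the variational principle, the sum of $e^{-\En}$ over all factors of length $n$ of $X$ is $e^{n\Press+o(n)}$. Jensen's inequality therefore gives, uniformly over all random elements $w$ of $X$,
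\begin{equation}\label{eq:var}
H(w_1\cdots w_n)-\E\,\En(w)\le n\Press+o(n).
\end{equation}

An invariant measure has the \emph{Kolmogorov property} if every finite-valued factor process of entropy zero is almost surely constant. This implies mixing of all orders.

\begin{theorem}\label{thm:main}
Suppose that
\begin{enumerate}
\item[(A)] $X$ is a bounded density shift and $\varphi$ is any convex energy, or
\item[(B)] $X$ is a corridor shift with $\alpha^-<\alpha^+$ and $\varphi(x)=-\beta x_1$.
\end{enumerate}
Then there is exactly one equilibrium state, and it has the Kolmogorov property. In particular, every bounded density shift is intrinsically ergodic.
\end{theorem}

\section{Folding two words}\label{sec:fold}

\subsection{Folds}

We build a word which copies $x$ or $y$ according to the current value of $P_x-P_y$. Only the residues of this difference modulo powers of $2$ matter, so we record it in the compact group $\Z_2$ of $2$-adic integers.

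\begin{definition}[Colourings and folds]
A \emph{colouring} of period $2L$, where $L$ is a power of $2$, is a map $c:\Z_2\to\{0,1\}$ that depends only on the residue modulo $2L$ and equals $1$ on exactly $L$ residues. For $k\in\Z_2$ and $d\in\Z$, let
\[
\Gamma_c(k,d)=\sum_{i=0}^{d-1}c(k+i)\quad(d\ge0),\qquad
\Gamma_c(k,d)=-\sum_{i=d}^{-1}c(k+i)\quad(d<0).
\]
Let $x,y\in\Sigma^\Z$, and let $\kappa\in\Z_2^\Z$ satisfy $\kappa_t-\kappa_{t-1}=x_t-y_t$ for all $t$. The \emph{fold} $z^c$ is the word
\[
z^c_t=y_t+\Gamma_c(\kappa_{t-1},x_t-y_t).
\]
\end{definition}

\begin{example}
Let $x_1\cdots x_4=1111$, $y_1\cdots y_4=0000$ and $\kappa_0=0$. If $c$ equals $1$ on the even residues, then $z^c$ begins with $1010$ and $z^{1-c}$ with $0101$. If $c$ equals $1$ on the residues $0,1$ modulo $4$, they begin with $1100$ and $0011$.
\end{example}

\begin{lemma}\label{lem:fold}
Let $c$ be a colouring of period $2L$, and let $s\le t$. Then $z^c+z^{1-c}=x+y$, the sum $z^c(s,t]$ lies between $x(s,t]$ and $y(s,t]$, and
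\begin{equation}\label{eq:mid}
\bigl|z^c(s,t]-\tfrac12(x+y)(s,t]\bigr|\le L/2 .
\end{equation}
In particular, if $x$ and $y$ belong to a corridor shift, so does $z^c$.
\end{lemma}

\begin{proof}
Since $\Gamma_c(k,d+d')=\Gamma_c(k,d)+\Gamma_c(k+d,d')$, we have
\[
z^c(s,t]=y(s,t]+\Gamma_c\bigl(\kappa_s,\,x(s,t]-y(s,t]\bigr).
\]
Now $\Gamma_c(k,d)+\Gamma_{1-c}(k,d)=d$, and $\Gamma_c(k,d)$ lies between $0$ and $d$. Moreover $|\Gamma_c(k,d)-d/2|\le L/2$, because $c-\frac12$ has $L$ values $\frac12$ and $L$ values $-\frac12$ in each period. \qed
\end{proof}

\subsection{An inequality for one letter}

A subset of $\Sigma^2$ is a \emph{chain} if it is totally ordered by the coordinatewise order.

\begin{lemma}\label{lem:step}
Let $(\xi,\xi')$ be a random pair supported on a chain. Fix $c$ and $k$, and put $\zeta=\xi'+\Gamma_c(k,\xi-\xi')$ and $\bar\zeta=\xi+\xi'-\zeta$. If $p,p',q,\bar q$ are the probability mass functions of $\xi,\xi',\zeta,\bar\zeta$, then
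\[
\E\sqrt{\frac{q(\zeta)\,\bar q(\bar\zeta)}{p(\xi)\,p'(\xi')}}\le1 .
\]
\end{lemma}

\begin{proof}
Extend the chain to a lattice path $\pi$ from $(0,0)$ to $(M,M)$ with steps $(1,0)$ and $(0,1)$. Let $m_i\ge0$ be the probability of its $i$th point. The map $(\xi,\xi')\mapsto(\zeta,\bar\zeta)$ sends each step to one of the steps $(1,0),(0,1)$, and it commutes with translation by $(1,1)$. So the image of $\pi$ is again such a path $\pi'$, whose points we index in the same way, and every corner of $\pi$ is a corner of $\pi'$. Call the other corners of $\pi'$ \emph{new}.

On any such path, the product of the two marginal probabilities at a point is easy to read off. At a corner it is the product of the masses of the two maximal straight segments that meet there. At any other point $i$ it is $m_i$ times the mass of the maximal segment containing $i$.

Let $I$ be a maximal segment of $\pi$, of mass $S>0$. The new corners cut it into segments of $\pi'$, of masses $S_1,\ldots,S_\ell$. For $i\in I$ with $m_i>0$, define
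\[
r_I(i)=\begin{cases}
S_j/S&\text{if $i$ lies in the $j$th of these segments only,}\\
S_jS_{j+1}/(Sm_i)&\text{if $i$ is the corner between the $j$th and the $(j+1)$st.}
\end{cases}
\]
The ratio under the square root at the point $i$ is then $\prod_{I\ni i}r_I(i)$, a product of one or two factors. By the inequality of arithmetic and geometric means, its square root is at most $1+\frac12\sum_{I\ni i}(r_I(i)-1)$. It therefore suffices to show that $\sum_{i\in I}m_ir_I(i)\le S$ for each $I$.

Let $n_j$ be the mass of the $j$th new corner in $I$, with $n_0=n_\ell=0$, and write $S_j=n_{j-1}+a_j+n_j$. Then $S=\sum_j a_j+\sum_j n_j$ and
\[
S\sum_{i\in I}m_ir_I(i)\le\sum_{j=1}^{\ell}a_jS_j+\sum_{j=1}^{\ell-1}S_jS_{j+1}.
\]
Expand the right side in the variables $a_j,n_j$. Each square has coefficient $1$. The products $a_jn_{j-1}$, $a_jn_j$ and $n_{j-1}n_j$ have coefficient $2$, and all other products have coefficient at most $1$. So the right side is at most $S^2$. \qed
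\end{proof}

\subsection{A stationary monotone coupling}

To obtain the Kolmogorov property together with uniqueness, we carry along a finite-valued stationary process $\theta=(\theta_t)_{t\in\Z}$ of entropy zero. A reader interested only in uniqueness may take $\theta$ constant.

\begin{lemma}\label{lem:coupling}
Let $\lambda_1,\lambda_2$ be ergodic laws of processes $(x,\theta)$ and $(y,\theta)$, with $x,y\in\Sigma^\Z$ and the same law of $\theta$. There is a stationary ergodic process $(x,y,\kappa,\theta)$ with the following properties, where $\F_t$ is generated by all of $\theta$ and by $(x_s,y_s,\kappa_s)_{s\le t}$.
\begin{enumerate}
\item The laws of $(x,\theta)$ and $(y,\theta)$ are $\lambda_1$ and $\lambda_2$.
\item $\kappa_t\in\Z_2$ and $\kappa_t-\kappa_{t-1}=x_t-y_t$.
\item Conditionally on $\F_{t-1}$, the pair $(x_t,y_t)$ is supported on a chain.
\item $H(x_t\mid\F_{t-1})=h(x)$ and $H(y_t\mid\F_{t-1})=h(y)$.
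\end{enumerate}
\end{lemma}

\begin{proof}
Let $A_i=\lambda_1(x_1\le i\mid x_{\le0},\theta)$ and $B_j=\lambda_2(y_1\le j\mid y_{\le0},\theta)$. Sample $\theta$, and then sample $x_{\le0}$ and $y_{\le0}$ independently from their conditional laws given $\theta$. For $t=1,2,\ldots$, generate $x_t$ and $y_t$ from their conditional laws given their own pasts and $\theta$, by applying both quantile functions to one fresh uniform variable. Put $\kappa=P_x-P_y$.

The resulting law satisfies 1 and 2, and so do all its shifts. Its shifts by $t\ge0$ also satisfy
\begin{equation}\label{eq:coupling}
\E\bigl[g\cdot\mathbf 1(x_1\le i,\ y_1\le j)\bigr]=\E\bigl[g\cdot\min(A_i,B_j)\bigr]
\end{equation}
for all $i,j$ and all continuous functions $g$ of $\theta$ and $(x_s,y_s,\kappa_s)_{s\le0}$. The functions $A_i$ and $B_j$ can be approximated by continuous ones in $L^1(\lambda_1)$ and $L^1(\lambda_2)$. Hence both sides of~\eqref{eq:coupling} are weakly continuous on the set of laws satisfying 1. Any limit point of the Ces\`aro averages of the shifts is therefore a stationary law satisfying 1, 2 and~\eqref{eq:coupling}.

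Invariant functions are $\F_0$-measurable up to null sets, as one sees from backward ergodic averages. So~\eqref{eq:coupling}, applied to a countable dense family of functions $g$, passes to almost every ergodic component. Property 2 passes as well, and so does 1 because $\lambda_1,\lambda_2$ are ergodic. Choose such a component.

By~\eqref{eq:coupling}, the conditional law of $(x_1,y_1)$ given $\F_0$ is the quantile coupling of the distribution functions $A$ and $B$. This gives 3. It also gives $H(x_1\mid\F_0)=H(x_1\mid x_{\le0},\theta)$. By Pinsker's formula this equals $h(x,\theta)-h(\theta)$, which is $h(x)$ since $h(\theta)=0$. The same holds for $y$. \qed
\end{proof}

\section{Uniqueness results}\label{sec:unique}

Let $X$ be a corridor shift and $\varphi$ a convex energy. Throughout Section~\ref{sec:switch}, $(x,y,\kappa,\theta)$ is a process as in Lemma~\ref{lem:coupling}, and the laws of $x$ and $y$ are equilibrium states. For each colouring $c$, the process $(z^c,\theta)$ is a factor of it, and is therefore stationary and ergodic.

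\subsection{Switching between two folds}\label{sec:switch}

If two folds had different statistics, we could switch from one to the other at a random position in each block of length $N$. The position could be read off from the result, which would gain entropy of order $\log N$ per block. The next proof shows that the cost of a switch is bounded.

\begin{lemma}[Switching Lemma]\label{lem:switch}
Suppose that $\rho=\frac12\E(x_1+y_1)>\alpha^-$. Then the law of $(z^c,\theta)$ is the same for all colourings $c$.
\end{lemma}

\begin{proof}
Suppose that $c$ and $c'$ give different laws, and let $2L$ be a common period. There is a function $u$, depending only on the coordinates $1,\ldots,r$, such that
\[
\E\,u(z^{c'},\theta)=1,\qquad\E\,u(z^c,\theta)=-1 .
\]
Write $u_s(z)=u(\sigma^sz,\sigma^s\theta)$ and $U=\max|u|\ge1$.

\medskip\noindent\emph{Step 1: good blocks.}
Let $\gamma=(\rho-\alpha^-)/2$. Call a time $s$ \emph{rich} if
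\[
\tfrac12(x+y)(s',t]\ge(\alpha^-+\gamma)(t-s')\qquad\text{for all }s'\le s\text{ and }t\ge s+K .
\]
By the ergodic theorem, applied in both directions of time, we can fix an integer $K\ge2L/\gamma$ such that a given time is rich with probability at least $7/8$. Call $s$ \emph{clear} if, for all $\ell\ge R$,
\[
\sum_{j=s-\ell}^{s-1}u_j(z^{c'})\ge\frac\ell2\qquad\text{and}\qquad\sum_{j=s}^{s+\ell-1}u_j(z^c)\le-\frac\ell2 .
\]
Fix an integer $R>4U(K+r)$ such that a given time is clear with probability at least $7/8$.

Let $N\ge16R$ and $n=BN$. Below, $C$ denotes constants that do not depend on $N$ or $B$. For $0\le i<B$, choose $\tau_i$ uniformly from the block $\{iN+1,\ldots,(i+1)N\}$, independently of everything else, and let $\tau=(\tau_i)$. Block $i$ is \emph{good} if
\begin{itemize}
\item $iN+R\le\tau_i\le(i+1)N-R$,
\item the times $iN$ and $\tau_i$ are rich, and
\item the time $\tau_i$ is clear.
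\end{itemize}
Each block is good with probability at least $1/2$. Let $b\in\{0,1\}^B$ be the indicator vector of the good blocks.

For $a\in\{0,1\}^B$, let $v^a$ be the word that equals $z^{c'}$ on the positions $iN<t\le\tau_i$ of each block with $a_i=1$, and equals $z^c$ everywhere else. Let $\bar v^a=x+y-v^a$, which is built in the same way from $1-c'$ and $1-c$. Put $v=v^b$ and $\bar v=\bar v^b$.

The \emph{switch times} are the times $iN$ and $\tau_i$ of the good blocks. They are rich, at least $K$ apart, and at most $2B$ in number. Call $t$ \emph{exceptional} if $s<t<s+K$ for some switch time $s$.

\medskip\noindent\emph{Step 2: repairing the seams.}
Let $k(t)$ be the number of switch times smaller than $t$, and put
\[
G(t)=P_v(t)-Lk(t).
\]
Let $c_s\in\{c,c'\}$ be the colouring used for the letter $v_{s+1}$. Fix $s\le t$ and let $j=k(t)-k(s)$. The switch times cut $(s,t]$ into at most $j+1$ pieces, and on the first of them $v$ equals $z^{c_s}$. By~\eqref{eq:mid}, on each other piece the sum of $v$ exceeds that of $z^{c_s}$ by at most $L$. Hence
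\begin{equation}\label{eq:upper}
G(t)-G(s)\le z^{c_s}(s,t]\qquad\text{for all }s\le t .
\end{equation}
We claim that also
\begin{equation}\label{eq:lower}
G(t)-G(s)\ge f(t-s)\qquad\text{if $s\le t$ and $t$ is not exceptional.}
\end{equation}
If $j=0$, the left side is the sum of a factor of one fold, and Lemma~\ref{lem:fold} applies. If $j\ge1$, the last switch time before $t$ is rich and lies in $[s,t-K]$, and $j\le(t-s)/K$. So, by~\eqref{eq:mid},
\[
G(t)-G(s)\ge\tfrac12(x+y)(s,t]-2Lj\ge\Bigl(\alpha^-+\gamma-\frac{2L}K\Bigr)(t-s)\ge f(t-s).
\]

Now define
\[
W(t)=\max_{s\le t}\bigl(G(s)+f(t-s)\bigr),\qquad w_t=W(t)-W(t-1).
\]
The maximum exists: by~\eqref{eq:lower}, all terms are at most $G(t^*)$ for any non-exceptional $t^*\ge t$. We have $W\ge G$, with equality at all non-exceptional times. Consequently,
\begin{equation}\label{eq:agree}
w_t=v_t\quad\text{unless $s<t\le s+K$ for some switch time $s$.}
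\end{equation}

Let us check that $w\in X$. Take $s\le t$. The superadditivity of $f$ gives $W(t)\ge W(s)+f(t-s)$. For the upper bound, write $W(t)=G(s')+f(t-s')$ with $s'\le t$. If $s'\le s$, then Lemma~\ref{lem:nf} gives
\[
W(t)-W(s)\le f(t-s')-f(s-s')\le F(t-s).
\]
If $s'>s$, then~\eqref{eq:upper} and $z^{c_s}\in X$ give
\[
W(t)-W(s)\le G(s')-G(s)+f(t-s')\le z^{c_s}(s,s']+z^{c_s}(s',t]\le F(t-s).
\]
Thus $w\in X$. The same construction, applied to $\bar v$, yields $\bar w\in X$, with $1-c_s$ in place of $c_s$ in~\eqref{eq:upper}.

\medskip\noindent\emph{Step 3: energy.}
If neither $s$ nor $t$ is exceptional, then $w(s,t]\le z^{c_s}(s,t]$ and $\bar w(s,t]\le z^{1-c_s}(s,t]$ by~\eqref{eq:upper}. The two right sides lie between $x(s,t]$ and $y(s,t]$ and have the same total. Since $V_{t-s}$ is non-decreasing and convex,
\[
V_{t-s}(w(s,t])+V_{t-s}(\bar w(s,t])\le V_{t-s}(x(s,t])+V_{t-s}(y(s,t]).
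\]
There are at most $2KB$ exceptional times. The factors that start or end at any one of them contribute at most $2\|V\|$ to each of $\En(w)$ and $\En(\bar w)$. Finally, $(w+\bar w)(0,n]$ differs from $(x+y)(0,n]$ by at most $4LB$. Hence
\begin{equation}\label{eq:energy}
\En(w)+\En(\bar w)\le\En(x)+\En(y)+CB .
\end{equation}

\medskip\noindent\emph{Step 4: the entropy of $v$ and $\bar v$.}
From here on, words inside entropies and probabilities are restricted to the positions $1,\ldots,n$. We show that
\begin{equation}\label{eq:entv}
H(v\mid\tau,\theta)+H(\bar v\mid\tau,\theta)\ge n\bigl(h(x)+h(y)\bigr)-4B\log2 .
\end{equation}
Some care is needed, because $b$ depends on the future.

Condition on $\tau$. Let $Q$ and $\bar Q$ be the conditional laws of $v$ and $\bar v$ given $\theta$. For a fixed $a\in\{0,1\}^B$, the letter $v^a_t$ is $\F_t$-measurable. Let $q^a$ be the product, over $1\le t\le n$, of the conditional probability given $\F_{t-1}$ of the value actually taken by $v^a_t$. Define $\bar q^a$, $p$ and $p'$ in the same way from $\bar v^a$, $x$ and $y$. Consider
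\[
Y_1^a=\frac{Q(v^a)}{q^a},\qquad Y_2^a=\frac{\bar Q(\bar v^a)}{\bar q^a},\qquad Y_3^a=\sqrt{\frac{q^a\,\bar q^a}{p\,p'}} .
\]
Each is a product of $n$ factors, the $t$th of which is $\F_t$-measurable and has conditional expectation at most $1$ given $\F_{t-1}$. For $Y_1^a$ and $Y_2^a$, this follows by writing $Q$ and $\bar Q$ as products of one-letter conditional probabilities. For $Y_3^a$, it is Lemma~\ref{lem:step} together with property 3 of Lemma~\ref{lem:coupling}. So $\E Y_j^a\le1$, and by Jensen's inequality
\[
\E\log Y_j^b\le\log\E\sum_aY_j^a\le B\log2\qquad(j=1,2,3).
\]
Moreover,
\[
\log Y_1^b+\log Y_2^b+2\log Y_3^b=\log Q(v)+\log\bar Q(\bar v)-\log p-\log p' .
\]
Taking expectations, using property 4 of Lemma~\ref{lem:coupling}, and averaging over $\tau$ proves~\eqref{eq:entv}.

\medskip\noindent\emph{Step 5: recovering the switch times.}
For each block $i$, let $\hat\tau_i$ be the first point at which
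\[
\Psi(t)=\sum_{j=iN+K}^{t-1}u_j(w),\qquad iN+K\le t\le(i+1)N-r,
\]
attains its maximum. It is determined by $w_1\cdots w_n$ and $\theta$.

Suppose that the block is good. Then $\tau_i$ lies in the domain of $\Psi$. By~\eqref{eq:agree}, $w$ equals $z^{c'}$ on $(iN+K,\tau_i]$ and $z^c$ on $(\tau_i+K,(i+1)N]$. Since $\tau_i$ is clear,
\begin{align*}
\Psi(\tau_i)-\Psi(t)&\ge R/2-2rU>0&&\text{for }t\le\tau_i-R,\\
\Psi(t)-\Psi(\tau_i)&\le-R/2+2KU<0&&\text{for }t\ge\tau_i+R.
\end{align*}
Hence $|\hat\tau_i-\tau_i|<R$.

Given $w$ and $\theta$, we can therefore determine $(v,\tau)$ from the following data: the vector $b$; for each good block, the difference $\hat\tau_i-\tau_i$ and the $2K$ letters of $v$ not covered by~\eqref{eq:agree}; and for each other block, the value of $\tau_i$. The expected number of blocks that are not good is at most $B/2$. Similarly, given $\bar w$ and $\tau$, the word $\bar v$ is determined by $b$ and $2K$ letters per good block. Thus
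\begin{equation}\label{eq:decode}
H(v,\tau\mid w,\theta)\le\tfrac12B\log N+CB,\qquad H(\bar v\mid\bar w,\tau,\theta)\le CB .
\end{equation}

\medskip\noindent\emph{Step 6: the contradiction.}
Since $\tau$ is independent of $\theta$ and has entropy $B\log N$,
\begin{align*}
H(w)&\ge B\log N+H(v\mid\tau,\theta)-H(v,\tau\mid w,\theta),\\
H(\bar w)&\ge H(\bar v\mid\tau,\theta)-H(\bar v\mid\bar w,\tau,\theta).
\end{align*}
As $x$ has an equilibrium law, $nh(x)-\E\,\En(x)=n\Press+o(n)$, and likewise for $y$. Combining this with \eqref{eq:energy}, \eqref{eq:entv} and~\eqref{eq:decode}, we obtain
\[
H(w)-\E\,\En(w)+H(\bar w)-\E\,\En(\bar w)\ge2n\Press+\frac nN\Bigl(\tfrac12\log N-C\Bigr)-o(n).
\]
Fix $N$ with $\frac12\log N>C$ and let $B\to\infty$. Since $w,\bar w\in X$, this contradicts~\eqref{eq:var}. \qed
\end{proof}

\subsection{Proof of the main theorem}

\begin{proposition}\label{prop:rel}
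Assume (A) or (B) of Theorem~\ref{thm:main}. Let $\lambda_1,\lambda_2$ be ergodic laws of $(x,\theta)$ and $(y,\theta)$, where $\theta$ is finite-valued, has entropy zero, and has the same law in both. If the laws of $x$ and $y$ are equilibrium states, then $\lambda_1=\lambda_2$.
\end{proposition}

\begin{proof}
Let $\rho$ be the average of the two densities, and suppose first that $\rho=\alpha^-$. In case (A) we have $\alpha^-=0$, so $x$ and $y$ are almost surely the zero word and there is nothing to prove. In case (B), replace each letter $j$ by $M-j$ and $\beta$ by $-\beta$. This gives another instance of (B), in which $\rho=\alpha^+>\alpha^-$. So we may assume that $\rho>\alpha^-$.

Couple the two laws by Lemma~\ref{lem:coupling}. By Lemma~\ref{lem:switch}, all the processes $(z^c,\theta)$ have one and the same ergodic law $\nu$. For a power $L$ of $2$ and $0\le j<2L$, let $c_j(k)=1$ if and only if the residue of $k+j$ modulo $2L$ lies in $\{0,\ldots,L-1\}$.

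Fix a cylinder set $D$ depending on the coordinates $1,\ldots,r$. Whatever the value of $\kappa_0$, there are at least $L-2rM$ indices $j$ such that $c_j$ equals $1$ throughout $\kappa_0+\{-rM,\ldots,rM\}$. For these, $z^{c_j}$ agrees with $x$ on the positions $1,\ldots,r$. For as many other indices, $c_j$ equals $0$ on this set, and $z^{c_j}$ agrees with $y$. Averaging over $j$ gives
\[
\nu(D)\ge\frac{L-2rM}{2L}\bigl(\lambda_1(D)+\lambda_2(D)\bigr).
\]
Letting $L\to\infty$, we get $\nu\ge\frac12(\lambda_1+\lambda_2)$. Both sides are probability measures, so they are equal. Since $\nu$ is ergodic, $\lambda_1=\lambda_2$. \qed
\end{proof}

\noindent\textsc{Proof of Theorem~\ref{thm:main}.}
Proposition~\ref{prop:rel}, with $\theta$ constant, shows that there is only one ergodic equilibrium state $\mu$. By the ergodic decomposition there is no other equilibrium state.

Now let $\theta$ be a finite-valued factor process of $(X,\mu)$ of entropy zero, with law $\eta$. The joint law $\lambda_1$ of $(x,\theta)$ is ergodic. Almost every ergodic component of $\mu\times\eta$ has marginals $\mu$ and $\eta$, and so it equals $\lambda_1$ by Proposition~\ref{prop:rel}. Hence $\lambda_1=\mu\times\eta$. Thus $\theta$ is both a function of $x$ and independent of $x$, so it is almost surely constant. \qed

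\section{Consequences and examples}\label{sec:cons}

\subsection{Measures with fixed density}

\begin{corollary}
Let $X$ be a corridor shift and $\alpha^-<\rho<\alpha^+$. Among the invariant measures of density $\rho$, exactly one has the largest entropy, and it has the Kolmogorov property.
\end{corollary}

\begin{proof}
The largest entropy $s(\rho')$ at density $\rho'$ is attained, and it is a concave function on $[\alpha^-,\alpha^+]$. So for some $\beta$, the function $s(\rho')+\beta\rho'$ is maximal at $\rho'=\rho$. Every measure of density $\rho$ and entropy $s(\rho)$ is then an equilibrium state for $\varphi(x)=-\beta x_1$, and case (B) applies. \qed
\end{proof}

Next we show that the hypothesis of~\cite{GPR} can fail.

\begin{proposition}\label{prop:critical}
For every $\alpha\in(0,1/2)$, there is a binary bounded density shift with $\alpha^+=\alpha$ whose measure of maximal entropy has density $\alpha$.
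\end{proposition}

\begin{proof}
We construct bounded density shifts $\{0,1\}^\Z=Y_0\supseteq Y_1\supseteq\cdots$, each defined by finitely many constraints. The measure of maximal entropy $\mu_k$ of $Y_k$ will have density greater than $\alpha$, and we will have $\alpha^+(Y_k)\le\alpha+1/k$ for $k\ge1$.

Suppose that $Y_k$ is defined by constraints on lengths at most $q$. Let $h_0$ be the supremum of the entropies of the ergodic measures on $Y_k$ of density at most $\alpha$. By uniqueness and upper semicontinuity, $h_0<h(Y_k)$. Put $\varepsilon=1/(k+1)$ and $r=4(k+1)$. Choose an ergodic measure $\nu$ on $Y_k$ of density at most $\alpha$ with
\[
(r-1)h(\nu)+h(Y_k)>rh_0 .
\]
By the ergodic theorem and the Shannon--McMillan--Breiman theorem, $Y_k$ has at least $e^{m(h(\nu)-o(1))}$ factors of length $m$ with sum at most $(\alpha+\varepsilon/4)m$.

Form a \emph{group} from $r-1$ such factors and one arbitrary factor of $Y_k$ of length $m$, each followed by $0^q$. Every concatenation of groups lies in $Y_k$. For large $m$, these concatenations generate a shift of entropy greater than $h_0$. Each group has sum at most $(\alpha+\varepsilon/2)rm$, so for some large $\ell$ all their factors of length $\ell$ have sum at most $(\alpha+\varepsilon)\ell$. Add this constraint to $Y_k$ to obtain $Y_{k+1}$. Then $h(Y_{k+1})>h_0$, so the ergodic measure $\mu_{k+1}$ has density greater than $\alpha$.

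The intersection $X=\bigcap_kY_k$ is a bounded density shift with $\alpha^+\le\alpha$. A limit point $\mu$ of the $\mu_k$ is supported on $X$, has density at least $\alpha$, and satisfies $h(\mu)\ge\lim h(Y_k)\ge h(X)$. So $\mu$ is the measure of maximal entropy of $X$, and its density is $\alpha=\alpha^+$. \qed
\end{proof}

\subsection{Words with a prescribed Parikh set}

Let $u$ be an infinite binary word, and let $X_u$ be the set of bi-infinite words all of whose factors have Parikh vectors occurring in $u$. This is the two-sided version of the \emph{abelian closure} of $u$ studied in~\cite{PW}.

\begin{corollary}
If $u$ does not have uniform letter frequencies, then $X_u$ is intrinsically ergodic.
\end{corollary}

\begin{proof}
Shifting a window by one position changes its number of $1$s by at most one. So $X_u$ is the corridor shift bounded by the least and the greatest number of $1$s in the factors of $u$ of each length, as in~\cite{BFLRS}. By hypothesis, these two bounds have different asymptotic slopes. Empirical measures along extremal factors of $u$ then yield invariant measures on $X_u$ with two different densities. Thus $\alpha^-<\alpha^+$, and case (B) applies. \qed
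\end{proof}

The condition $\alpha^-<\alpha^+$ in (B) cannot be dropped, even when the entropy is positive.

\begin{example}
Let $M=4$, and require $|x(s,s+m]-2m|\le1$ for all even $m$. Then $P_x(t)-2t$ takes at most two values at even times and at most two at odd times, so $h(X)\le\log2$. Let $(\epsilon_t)$ be independent fair bits, and let $\delta$ be a further independent fair bit. The processes
\[
x_t=2+\epsilon_t-\epsilon_{t-1},\qquad y_t=2+\epsilon_t-\epsilon_{t-1}+(-1)^{t+\delta}
\]
are stationary, lie in $X$, and have entropy $\log2$. Their laws differ, since only $y$ uses the letter $4$.
\end{example}

\subsection{Repulsive lattice gases}

Case (A) has content even for the full binary shift. The following model goes back to Hubbard and was studied by Burkov and Sinai~\cite{BS}. Kerimov~\cite{Ker} obtained uniqueness results for it, including non-invariant Gibbs states, when $J$ decays like a power. The statement below concerns invariant measures only, but assumes nothing about the rate of decay beyond summability.

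\begin{corollary}
Let $J(1),J(2),\ldots$ be non-negative, convex and summable, and let $\beta\in\mathbb R$. Then the energy $\sum_{d\ge1}J(d)x_1x_{1+d}-\beta x_1$ on $\{0,1\}^\Z$ has exactly one equilibrium state, and this state has the Kolmogorov property.
\end{corollary}

\begin{proof}
For $m\ge2$, let $j_m=J(m-1)-2J(m)+J(m+1)\ge0$. Then $J(d)=\sum_{m>d}(m-d)j_m$. Put $V_1=0$ and $V_m(s)=j_m\binom s2$, so that $\|V\|=\sum_dJ(d)<\infty$. A factor of length $m$ contains $m-d$ pairs of positions at distance $d$. So the resulting convex energy has the same integral as the given energy against every invariant measure, and case (A) applies. \qed
\end{proof}

\section{Conclusion and open problems}\label{sec:open}

The set of words between two normal forms is closed under folding, and we used this to show that every bounded density shift has a unique measure of maximal entropy. The same holds for every corridor shift whose normal forms have different slopes. No regularity of the constraints is needed, and the measure may have the largest density that the shift allows.

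We proved the Kolmogorov property, but we do not know whether the measure is always isomorphic to a Bernoulli shift. The proof also gives no rate of mixing, and it would be of interest to relate such a rate to the growth of $F(m)-\alpha^+m$.

A second question is whether the periodic points of a bounded density shift always equidistribute to the measure of maximal entropy, in particular for the shifts of Proposition~\ref{prop:critical}.

Finally, when $\alpha^-=\alpha^+$, uniqueness sometimes holds and sometimes fails. We do not know how to tell the two cases apart from the normal forms.

\end{document}
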